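# Explosive instability due to 4-wave mixing without a threshold

Claude

*Autonomous unpublished manuscript*

*Abstract:* Four spatially uniform wavetrains in resonance are known to blow up only if their mixing coefficients share a sign and are large enough to overcome the nonlinear frequency shifts. We show that the second requirement disappears for wave packets with distinct group velocities and nonzero self-interactions. If the signs agree, then arbitrarily small, compactly supported data of any prescribed finite smoothness can blow up, however large the frequency shifts may be. In one space dimension, agreement of the signs is also necessary.

PACS numbers: 05.45.-a, 42.65.-k, 47.35.-i, 52.35.-g

When small-amplitude waves travel through a medium without dissipation, the linear dispersion relation decides which of them can exchange energy. If it admits a resonant triad, the envelopes obey the three-wave equations. When the three interaction coefficients have one sign, all three waves can feed on the background and become infinite in a finite time [1]. This *explosive instability* is not confined to uniform wavetrains: it also occurs for wave packets [2] and for periodic patterns [3].

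In a medium with no triads, the leading interaction involves a resonant quartet. The four envelopes then satisfy [4,5]

$$i(\partial_t+\mathbf c_m\cdot\nabla)A_m+A_m\sum_{n=1}^4\gamma_{mn}|A_n|^2+\delta_m\prod_{n\ne m}A_n^*=0,\qquad \mathbf x\in\mathbb R^d. \tag{1}$$

Here the $\mathbf c_m$ are group velocities, the real constants $\gamma_{mn}$ describe nonlinear frequency shifts, and the real constants $\delta_m$ describe mixing. Dispersion of the envelopes is of higher order on the scale of (1), and we return to it at the end.

Safdi and Segur [5] studied the solutions of (1) that do not depend on $\mathbf x$. They found exploding solutions when the $\delta_m$ have one sign and

$$\Big|\sum_{m,n}\gamma_{mn}|\delta_n|\Big|<4\sqrt{\delta_1\delta_2\delta_3\delta_4}. \tag{2}$$

They also showed that no uniform solution blows up if the signs differ, or if (2) is strictly reversed. Segur later added dissipation [6], and a recent paper examines how Kerr terms alter the instabilities of triads [7]. We know of no earlier criterion for (1) with its spatial dependence retained.

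This paper shows that the threshold (2) is a consequence of spatial uniformity. Assume only the generic conditions

$$\mathbf c_m\ne\mathbf c_n\quad(m\ne n),\qquad \gamma_{mm}\ne0,\qquad\delta_m\ne0. \tag{3}$$

The matrix $\gamma$ need not be symmetric or small. Our main result is that the following statements hold for every integer $N\ge1$.

(I) *If the $\delta_m$ have one sign, then in every dimension there are compactly supported initial data, arbitrarily small in $C^N$, for which the solution of (1) becomes unbounded in finite time.*

(II) *If two $\delta_m$ differ in sign and $d=1$, then every solution with compactly supported $C^N$ data exists for all time.*

The mechanism behind (I) is autoresonance, in which waves stay in phase because a varying detuning offsets their nonlinear frequency shift [8,9]. Here the waves supply that detuning themselves, through the phases of a self-similar solution. As for nonlinear wave equations [10], we gain freedom by allowing finite smoothness across the characteristics that enter the singularity. The proof uses shooting arguments of Ważewski type [11].

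We begin with (I). Set $\delta=|\delta_1\delta_2\delta_3\delta_4|^{1/2}$, $A_m=\sqrt{|\delta_m|/\delta}\,B_m$, $\Gamma_{mn}=\gamma_{mn}|\delta_n|/\delta$ and $\sigma_m=\operatorname{sign}\delta_m$. Then

$$(\partial_t+\mathbf c_m\cdot\nabla)B_m=iB_m\sum_n\Gamma_{mn}|B_n|^2+i\sigma_m\prod_{n\ne m}B_n^*. \tag{4}$$

Changing the sign of $B_1$ if necessary, we may take every $\sigma_m=1$. Choose a unit vector $\mathbf n$ for which the numbers $c_m=\mathbf n\cdot\mathbf c_m$ are distinct, and order them as $c_1<c_2<c_3<c_4$. Seek

$$B_m=(1-t)^{-\frac12-i\phi_m}U_m(y),\qquad y=\frac{\mathbf n\cdot\mathbf x}{t-1},\qquad\sum_m\phi_m=0, \tag{5}$$

with real $\phi_m$. This solves (4) if

$$(y-c_m)U_m'+(\tfrac12+i\phi_m)U_m=iU_m\sum_n\Gamma_{mn}|U_n|^2+i\prod_{n\ne m}U_n^*. \tag{6}$$

*It suffices to find a nonzero $C^N$ solution of (6) on $[c_1,c_4]$.* Indeed, consider the cone $\mathbf x\in(t-1)\operatorname{conv}\{\mathbf c_m\}$, $0\le t<1$. Extend the values of (5) on its base to compactly supported $C^N$ data. The resulting solution of (4) exists as long as it stays bounded. Backward characteristics remain in the cone, so by Gronwall's inequality this solution equals (5) there. It therefore blows up no later than $t=1$. The symmetry $B\mapsto\lambda B(\lambda^2\mathbf x,\lambda^2t)$ makes the data as small as we please.

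In one case it is enough to tilt the solution of [5]. Translate $y$ so that $c_1<0<c_4$. For $1/c_1<\alpha<1/c_4$, put $\mu_m=(1-\alpha c_m)^{-1}$. Then $U_m=\sqrt{\varrho\mu_m}\,e^{i\theta/4}(1-\alpha y)^{-1/2-i\phi_m}$ solves (6) if

$$\tfrac12+i\phi_m=i\varrho\Big[\mu_m\sum_n\Gamma_{mn}\mu_n+\sqrt{\mu_1\mu_2\mu_3\mu_4}\,e^{-i\theta}\Big].$$

These equations can be solved with $\varrho>0$ and $\sum\phi_m=0$ whenever $|\sum\Gamma_{mn}\mu_m\mu_n|<4\sqrt{\mu_1\mu_2\mu_3\mu_4}$. For $\alpha=0$ this is (2). If $\Gamma_{11}\Gamma_{44}<0$, the double sum changes sign as $\alpha$ crosses its range, and (I) follows.

Conjugating $U$ and changing the sign of $U_1$ replaces $(\Gamma,\phi)$ by $(-\Gamma,-\phi)$. Reflecting $y$ reverses the order of the velocities. Up to these two symmetries, the remaining cases are

$$\Gamma_{22}>0,\quad\Gamma_{44}>0, \tag{7a}$$

$$\Gamma_{11},\Gamma_{44}>0>\Gamma_{22},\Gamma_{33}. \tag{7b}$$

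For these cases we reduce (6) to two real equations. Write $U_1U_2U_3U_4=Re^{i\theta}$. By (6), $[(y-c_m)|U_m|^2]'=2R\sin\theta$ for each $m$. Hence there are Manley–Rowe relations

$$|U_m|^2=w_m\,(F(y)-F_m),\qquad w_m=(y-c_m)^{-1},$$

with constants $F_m$. Adding the equations for the phases gives

$$F'=2R\sin\theta,\qquad\theta'=E(y,F)+RS\cos\theta, \tag{8}$$

where

$$E=\sum_{m,n}\Gamma_{mn}w_mw_n(F-F_n)-\sum_m\phi_mw_m,\qquad S=\sum_m\frac1{F-F_m},$$

$$R=\sqrt\Omega\,\mathcal R,\qquad\Omega=\prod_m|w_m|,\qquad\mathcal R=\prod_m|F-F_m|^{1/2}.$$

The individual phases are recovered by quadrature. Note that $E$ is affine in $F$, with slope $q(y)=\sum\Gamma_{mn}w_mw_n$.

For any constant $F_0$, put $V=F-F_0$ and $e(y)=E(y,F_0)$. Then (8) has the Hamiltonian $H=eV+\frac12qV^2+2R\cos\theta$. Differentiating $H/e$ along a solution gives

$$\frac d{dy}\Big[V+\frac q{2e}V^2+\frac{2\sqrt\Omega}e\mathcal R\cos\theta\Big]=\Big(\frac q{2e}\Big)'V^2+\Big(\frac{2\sqrt\Omega}e\Big)'\mathcal R\cos\theta. \tag{9}$$

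Between consecutive $c_m$, the functions $q/e$ and $\Omega/e^2$ are rational of bounded degree. So on any subinterval where $e\ne0$, the variation of $q/e$ or $\sqrt\Omega/e$ is at most a fixed multiple of the supremum of its modulus.

We take

$$F_m=\Lambda f_m,\qquad\phi_m=\Lambda^ba_m,\qquad f_1<f_2<f_3<f_4,\qquad a_m\ne0,\qquad\sum a_m=0,$$

with $b=2$ for (7a), $b=3$ for (7b), and $\Lambda$ large. The parameters $(f_m,a_m)$ will lie in a compact set, on which all estimates are uniform. The symbol $\asymp$ means that a ratio is bounded above and below by positive constants. We also write

$$D(y)=\sum_ma_mw_m,\qquad P_m=\prod_{n\ne m}|c_m-c_n|,\qquad\Pi_m=\prod_{n\ne m}|f_m-f_n|.$$

The difficulty is to pass through the singular points $y=c_m$. Near one of them, put $\zeta=y-c_m$ and $u=|U_m|e^{i\theta}$, so that $F=F_m+\zeta|u|^2$. The other three amplitudes are nonzero there, and

$$\zeta u'=-\tfrac12u+i(\Gamma_{mm}|u|^2-\nu)u+ip+O(\zeta), \tag{10}$$

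with $p=(\Lambda^3\Pi_m/P_m)^{1/2}$ and $\nu=\phi_m+O(\Lambda)$. The remainder is $\zeta$ times a smooth function of $(\zeta,u)$. The moduli and phase derivatives of the other three waves are also smooth functions of $(\zeta,u)$. Thus $U$ is $C^N$ across $c_m$ if $u$ is, once the constant phases are matched using the symmetry $U_n\mapsto e^{i\vartheta_n}U_n$, $\sum\vartheta_n=0$.

With $\log|\zeta|$ as time, (10) is an autonomous system for $(\zeta,u)$. For $b=2$ it has an equilibrium with $\zeta=0$ and $u\approx p/\nu=O(\Lambda^{-1/2})$. The linearization in $u$ there has trace $-1$ and positive determinant, and the remaining eigenvalue is $1$. The unstable manifold is therefore a smooth graph $u(\zeta)$ through $\zeta=0$, depending continuously on the parameters. We call it the *regular solution* at $c_m$.

Next we describe a second way to reach a singular point. Consider an interval $(c_j,c_k)$ with $k=j+1$, on which $F_j\le F\le F_k$. Suppose that $\Gamma_{kk}>0$ and $L=\phi_k/\Gamma_{kk}>0$. The two symmetries carry what follows over to an approach from the right, and to $\Gamma_{kk},\phi_k<0$.

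Let $\eta=c_k-y$. In a fixed neighborhood of $c_k$ we have $q=\Gamma_{kk}\eta^{-2}(1+O(\eta))$ and $E=q\,(F-F_*(y))$, where

$$F_k-F_*=L\eta\,[1+O(\eta+\Lambda^{1-b})],\qquad F_*'=L\,[1+O(\eta+\Lambda^{1-b})]. \tag{11}$$

The resonant value $F_*$ thus sweeps from $F_j$ to $F_k$ in a thin layer. In that layer define

$$R_*=R(y,F_*),\qquad\ell=\sqrt{2R_*/q},\qquad\chi=\frac{F-F_*}\ell,\qquad\kappa=\frac{F_*'}{2R_*},\qquad\varepsilon=\frac\ell\Delta,$$

where $\Delta=\min(F_*-F_j,F_k-F_*)$. From (11), $\Delta\asymp(F_*-F_j)L\eta/\Lambda$ and $R_*^2\asymp\Lambda^3\Delta/\eta$, and

$$\kappa^2=\frac{(1+o(1))\,LP_k}{4\prod_{m\ne k}|F_*-F_m|},\qquad\varepsilon\asymp\Big(\frac{\Lambda^{2-b}}{F_*-F_j}\Big)^{3/4}. \tag{12}$$

Suppose that $\chi$ and $\kappa$ are bounded and $\varepsilon$ is small. Then $R/R_*=1+O(\varepsilon)$, $S=O(1/\Delta)$ and $\ell'/\ell=O(L/\Delta)$. In the time $ds=q\ell\,dy$, (8) becomes a pendulum with a torque:

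$$\dot\theta=\chi+O(\varepsilon),\qquad\dot\chi=\sin\theta-\kappa+O(\varepsilon). \tag{13}$$

(A) *There is $\varepsilon_0>0$ for which the following holds when $\Lambda$ is large. Suppose that $|\theta|<\pi/2$ and $|\chi|\le3$ at some point of the layer, and that $\kappa\le\frac12$ and $\varepsilon\le\varepsilon_0$ from there to $c_k$. Then either $\theta$ leaves the strip $|\theta|<\pi/2$ transversally, or it stays there until $c_k$. In the second case we call the solution locked at $c_k$. A locked solution is $C^N$ up to $c_k$, and two solutions locked from opposite sides join to form a $C^N$ solution.*

To prove this, choose $\varepsilon_0$ so that $|\chi|\le7$ implies $F_j<F<F_k$, $|\dot\chi|\le2$ and $|\dot\theta-\chi|\le1$. For $|\chi|$ to grow from $3$ to $7$ takes a time of at least $2$, during which $\theta$ changes by more than $\pi$. Hence $|\chi|<7$ while $\theta$ is in the strip. If $\theta=\pm\pi/2$ and $\theta'=0$, then (8) gives exactly $F=F_*$ and $\theta''=2qR_*(\pm1-\kappa)$. This sign is impossible on arrival from inside, so every exit is transversal.

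Near $c_k$, a locked solution lies in the region $|\theta|\le\pi/2$, $0.9\le|u|^2/L\le1.1$. Its limit set as $\zeta\to0$ is a compact invariant set of (10) at $\zeta=0$. Equilibria in this region satisfy

$$\sin\theta=\frac{|u|}{2p}<0.6,\qquad\Gamma_{kk}|u|^2+\big(p^2/|u|^2-\tfrac14\big)^{1/2}=\nu.$$

The left side of the last equation increases with $|u|$ in the region, so there is at most one equilibrium. The planar field has divergence $-1$, which excludes periodic orbits and homoclinic loops. By the Poincaré–Bendixson theorem, the limit set is this equilibrium, from either side of $c_k$. Its eigenvalues are

$$-\tfrac12\pm\big[p\cos\theta\,(2\Gamma_{kk}|u|-p\cos\theta/|u|^2)\big]^{1/2}.$$

For large $\Lambda$, one is negative and the other exceeds $N+1$.

There is therefore a unique polynomial $u_N(\zeta)$ of degree at most $N$ that starts at this equilibrium and solves (10) up to $O(\zeta^{N+1})$. The difference $u-u_N$ obeys the linearized equation, with an $o(1)$ change of coefficients and a forcing $O(\zeta^{N+1})$. No eigenvalue lies in $[0,N+1]$. So for small $|\zeta|$, the variation-of-constants equation for bounded solutions is a contraction in both norms $\sup|\cdot|$ and $\sup|\zeta|^{-N-1}|\cdot|$. It follows that $u-u_N=O(|\zeta|^{N+1})$. Differentiating (10) gives the same bound for each $(\zeta\partial_\zeta)^l(u-u_N)$. Hence the first $N$ derivatives of $u$ tend to those of $u_N$ from both sides, which proves (A).

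For (7a), we must steer regular solutions into locked ones. Their entry into the layer will be governed by the standard equation of autoresonance [9],

$$\frac{d\psi}{d\tau}=i(\beta|\psi|^2-\tau)\psi+i,\qquad\beta\ge0. \tag{14}$$

This has exactly one solution $\psi_\beta$ that is $O(1/|\tau|)$ as $\tau\to-\infty$. It is obtained for large negative $\tau$ by contraction from

$$\psi=\frac1\tau+\int_{-\infty}^\tau e^{i(s^2-\tau^2)/2}\big(s^{-2}+i\beta|\psi|^2\psi\big)\,ds.$$

It depends continuously on $\beta$, and it is global because $|\psi|$ grows at most linearly. Write $\psi_\beta=re^{i\theta}=X+iY$ and $v=\beta r^2-\tau$. We need the following form of the capture threshold.

(B) *There is a compact interval $J\subset(0,\infty)$ such that, for every sufficiently large $\tau_1$, some $\beta_\pm\in J$ have two properties. For all $\beta$ between them, $|\theta|<\pi/2$ and $|v|<2(4\beta\tau)^{1/4}$ at $\tau=\tau_1$. For $\beta=\beta_\pm$, the phase then leaves the strip transversally through $\pm\pi/2$.*

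In proving this we use primes for $d/d\tau$. From (14),

$$X'=-vY,\quad Y'=vX+1,\quad v'=2\beta Y-1,\quad r'=\sin\theta,\quad\theta'=v+X/r^2,$$

and

$$I:=\tfrac12\beta r^4-\tau r^2+2X=-\int_{-\infty}^\tau r^2<0.$$

Thus $\psi_\beta$ never vanishes, and $X<0$ for $\tau\le0$. Choose $\theta$ continuously, with $\pi/2<\theta<3\pi/2$ for $\tau\le0$. Then

$$K:=\tfrac12v^2+2\beta X+\theta=\beta I+\tfrac12\tau^2+\theta\qquad\text{satisfies}\qquad K'=X/r^2. \tag{15}$$

Since $K(0)<3\pi/2$, the first zero $\tau_e$ of $X$, if it exists, has $\theta=\pi/2$. Moreover, if $K<\pi/2$ at a time when $\pi/2<\theta<3\pi/2$, then $\theta$ stays in that interval forever.

Call $\beta$ *low* if, after $\tau_e$, the phase reaches $0$ without returning to $\pi/2$. Call it *critical* if $0<\theta<\pi/2$ for all $\tau>\tau_e$. Call every other value *high*. Three observations control the crossings.

First, suppose that $\theta'(\tau_e)=0$. Then $\theta''=2\beta r-1\ge0$ there. Equality would give $\theta'''=2\beta>0$, contradicting $\theta>\pi/2$ before $\tau_e$. So $\theta$ turns back, $K$ drops below $\pi/2$, and this $\beta$ and its neighbors are high.

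Second, suppose that $\theta$ crosses $\pi/2$ transversally and returns without reaching $0$. Then $v$ has gone from negative to nonnegative, so $2\beta r>1$ at some intermediate time. Since $r$ increases, $2\beta r>1$ at the return. A tangency there would have $\theta''>0$, which is impossible, so the return is transversal.

Third, arrival at $\theta=0$ is transversal, because $Y=Y'=0$ would give $Y''=-X<0$.

Consequently the low set is open. It contains $\beta=0$: there (15) forces $\tau_e<\infty$, after which $X$ increases and $Y'=1-\tau X$ drives $Y$ to zero.

To see that the high set is open, it remains to consider a value $\beta>0$ for which $X$ never vanishes. For nearby values, $\tau_e$ is either absent or large. In the latter case $r(\tau_e)$ is large, because (15) bounds $v(\tau_e)$. For up to one further unit of time, while $0<\theta<\pi/2$, (15) keeps $K$, $v$ and $X$ bounded. Hence $Y$ and $v'$ are large. This forces an exit within that unit of time, and only the exit through $\pi/2$ is possible.

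All large $\beta$ are high. Indeed, $I<0$ gives $\beta r^3<4$ for $\tau\le0$. If $\beta I(0)\ge-\pi$, integrating (14) over $[-1,0]$ gives $1\le(3+\pi)(4/\beta)^{1/3}$. So for large $\beta$ we have $\beta I(0)<-\pi$, and hence $K(0)<\pi/2$.

It follows that there is a compact interval $J_0\subset(0,\infty)$ of critical values, possibly a point, every neighborhood of which contains both low and high values. Let $J\subset(0,\infty)$ be a compact interval with $J_0$ in its interior. On $J_0$, $r$ increases after $\tau_e$ and $v^2/2\le K$. Integrating $K'\le1/r$ gives $v=O(\sqrt\tau)$, and so $\beta r^2\sim\tau$. Integrating again gives $K\le(2+o(1))\sqrt{\beta\tau}$. Thus $|v|<2(4\beta\tau)^{1/4}$ for large $\tau$, uniformly on $J_0$.

Given a large $\tau_1$, choose a low $\beta_-$ and a high $\beta_+$ so close to $J_0$ that all values between them obey this bound at $\tau_1$ and have $0<\theta<\pi/2$ on $(\tau_e,\tau_1]$. The solution for $\beta_+$ then exits transversally through $\pi/2$. The solution for $\beta_-$ crosses $0$ with $r$ large. After that,

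$$\theta''=-1+\sin\theta\,(2\beta r-r^{-2}\cos\theta-\theta'/r)\le-1$$

until it crosses $-\pi/2$, which takes less than two units of time. This proves (B).

Now we connect (14) with (8). Take $b=2$ and $\Gamma_{kk}>0$, put $\xi=y-c_j$, and assume that

$$-\xi\eta D>0\quad\text{on }[c_j,c_k]. \tag{16}$$

In particular $a_k>0$. Define $y_0$ by $F_*(y_0)=F_j$, and set

$$Z=\sqrt{F-F_j}\,e^{i\theta},\qquad g=(\Lambda^3\Pi_j\Omega)^{1/2},\qquad\omega=(qF_*')^{1/2}\big|_{y_0}.$$

By (11), $c_k-y_0\asymp1/\Lambda$ and $\omega\asymp g(y_0)\asymp\Lambda^2$.

(C) *For the regular solution from $c_j$, the function $\omega Z/g(y_0)$ of $\tau=\omega(y-y_0)$ tends to $\psi_\beta$ as $\Lambda\to\infty$, in $C^1$ on bounded intervals and uniformly in the parameters. Here*

$$\beta=\frac{\Gamma_{kk}\Pi_j}{P_k\,a_k^{3/2}}. \tag{17}$$

To see this, use (9) with $F_0=F_j$, so that $V=|Z|^2$. We have $\Lambda^{-2}\xi\eta^2e=-\xi\eta^2D+O(1/\Lambda)$ in $C^1[c_j,c_k]$. By (16), this function is comparable to $z=y_0-y$ on $(c_j,y_0)$. Hence

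$$\Big|\frac qe\Big|\le\frac C{\Lambda^2\xi z},\qquad\Big|\Big(\frac qe\Big)'\Big|\le\frac C{\Lambda^2\xi^2z^2},\qquad\frac ge\le CM,\qquad M:=\sqrt\xi\,\Big(\Lambda^{-1/2}+\frac1{\Lambda^2z}\Big).$$

Both $M$ and $M/\sqrt\xi$ increase with $y$. Near $c_j$ the regular solution has $|Z|\le CM$, and the bracket in (9) tends to zero at $c_j$. Suppose that $|Z|\le C_1M$ up to a point where $\Lambda^2z\ge1$. Since $\sqrt\Omega\,\mathcal R\le Cg|Z|$, integrating (9) gives

$$|Z|^2\le C\Big(C_1+\frac{C_1^4}{\Lambda^2z}\Big)M^2$$

at that point. With $C_1$ large and fixed, this improves the assumed bound as long as $\Lambda^2z$ exceeds a large constant. By continuity, $|Z|\le C(\Lambda^{-1/2}+1/|\tau|)$ for all $\tau$ below a fixed negative number.

In these variables (8) reads $Z'=i\,\partial H/\partial Z^*$, where

$$H=e|Z|^2+\tfrac12q|Z|^4+2g\operatorname{Re}Z\prod_{n\ne j}\Big|1+\frac{|Z|^2}{F_j-F_n}\Big|^{1/2}.$$

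For bounded $\tau$ we have $e/\omega\to-\tau$, $g/g(y_0)\to1$ and $qg^2/\omega^3\to\beta$. The rescaled equation therefore tends to (14). Every subsequential limit of the solutions is $O(1/|\tau|)$ at $-\infty$, and so equals $\psi_\beta$. This proves (C). The same scalings show that, at fixed $\tau>0$,

$$\chi\to v/(4\beta\tau)^{1/4},\qquad F_*-F_j\asymp\tau. \tag{18}$$

We can now settle (7a). For $h,a_2,a_4>0$, take $(f_1,f_2,f_3,f_4)=(-h,0,1,2)$, and let $a_1,a_3$ be the remaining residues of

$$D(y)=\frac{a_2P_2(y-c_4)^2+a_4P_4(y-c_2)^2}{(c_4-c_2)^2\prod_m(y-c_m)}.$$

The four residues sum to zero. Follow the regular solutions from $c_1$ to $c_2$, from $c_3$ to $c_2$, and from $c_3$ to $c_4$. Condition (16) holds for all three passages, after reflection for the second. By (17), their parameters are

$$\beta_1=h(h+2)\beta_2,\qquad\beta_2=\frac{\Gamma_{22}(h+1)}{P_2a_2^{3/2}},\qquad\beta_3=\frac{\Gamma_{44}(h+1)}{P_4a_4^{3/2}}.$$

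The map $(h,a_2,a_4)\mapsto(\beta_1,\beta_2,\beta_3)$ is a homeomorphism of the positive octant, so we may use $J^3$ as the compact parameter set.

By (12) and (18), we can fix $\tau_1$ so large that $\kappa\le\frac12$ and $\varepsilon\le\varepsilon_0$ beyond $\tau_1$. Next choose $\beta_\pm$ from (B), and then take $\Lambda$ large. On the cube where each $\beta_i$ lies between $\beta_-$ and $\beta_+$, (A) applies to all three passages. For passage $i$, the parameters giving exits through $\pi/2$ and through $-\pi/2$ form disjoint, relatively open sets. By (B) and (C), these sets contain the faces $\beta_i=\beta_+$ and $\beta_i=\beta_-$ respectively.

The Poincaré–Miranda theorem [12] states that continuous functions on a cube, one for each coordinate and each with opposite signs on the corresponding pair of faces, have a common zero. Apply it to the differences of the distances to the complements of our pairs of open sets. At the common zero no passage exits, so all three are locked. They join into a solution of (6) that is regular at $c_1,c_3$ and $C^N$ at $c_2,c_4$. This proves (I) in case (7a).

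For (7b), take $b=3$, $f_m=m$ and $(a_1,a_2,a_3,a_4)=(a,-a,-a,a)$ with $a>0$. Now $\phi_m/\Gamma_{mm}>0$ at all four singular points. By (A), it suffices to find on each interval a solution that is locked at both ends.

By (12), we can fix $a$ so small that $\kappa\le\frac13$ wherever $F_*-F_j\ge\Lambda/5$, in every layer. There $\varepsilon=O(\Lambda^{-3/2})$. The numerator of $D$ has degree at most two, and its signs at the four $c_m$ are $-,-,+,+$. So $D$ has just one zero in $[c_1,c_4]$, and that zero is simple.

Start from the midpoint $\bar y$ of $(c_j,c_k)$ with $F=\Lambda f$ and $\theta=\vartheta\in\mathbb R$, where $j+\frac14\le f\le j+\frac34$. By symmetry, we need only follow the solution toward $c_k$ with $\Gamma_{kk}>0$. Take $F_0=\Lambda f$ in (9), and now define $y_0,y_1$ by $F_*(y_0)=F_0$ and $F_*(y_1)=F_0-\Lambda^{3/4}$.

Since $F'=O(\Lambda^2)$ near the zero of $D$, the function $F$ changes by $O(\Lambda^{1/2})$ within a distance $\Lambda^{-3/2}$ of that zero. On the rest of $[\bar y,y_1]$,

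$$|q/e|\le C\Lambda^{-3/4},\qquad\Lambda^2\sqrt\Omega/|e|\le C\Lambda^{1/2}.$$

These bounds follow from $e=-\Lambda^3D+O(\Lambda)$ away from $c_k$, and from (11) near it. As $\mathcal R=O(\Lambda^2)$, (9) gives $\sup|V|\le C\Lambda^{1/2}+C\Lambda^{-3/4}\sup V^2$ on every initial part of $[\bar y,y_1]$. By continuity, $V=O(\Lambda^{1/2})$ up to $y_1$.

Beyond $y_1$, consider $W=(F-F_*)^2+4R\cos\theta/q$. While $F$ and $F_*$ are $F_0+O(\Lambda^{3/4})$, we have $4R/q=(2+o(1))\ell_0^2$, where $\ell_0=\ell(y_0)\asymp\Lambda^{-1/2}$. Also, by (8),

$$W'=-2(F-F_*)F_*'+O(\Lambda).$$

As long as $W\ge4\ell_0^2$, it follows that $F-F_*\ge\frac12\sqrt W$ and $(\sqrt W)'\le-\frac13F_*'$. Initially $\sqrt W\sim\Lambda^{3/4}$. So $W$ reaches $4\ell_0^2$ transversally at a point $y_2$, and $F$ and $F_*$ do remain $F_0+O(\Lambda^{3/4})$ until then.

On $[\bar y,y_2]$ we have $\int|q|=O(\Lambda^2)$ and $\int R|S|=O(\Lambda)$. Integrating (8) therefore gives

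$$\theta(y_2)=\vartheta+\Theta_k(f)+O(\Lambda^{11/4}),\qquad\Theta_k(f)=\int_{\bar y}^{y_0}E(y,\Lambda f)\,dy. \tag{19}$$

By (11),

$$\Theta_k'(f)=\Lambda\int_{\bar y}^{y_0}q\,dy=\Lambda^3\Big(\frac{a_k}{k-f}+o(1)\Big). \tag{20}$$

After $y_2$, (13) converges on bounded intervals of $s$ to $\ddot\theta=\sin\theta-\kappa$, with a constant $\kappa=\kappa(f)\in(0,\frac13]$. In this limit the initial state has $\chi>0$ and $\frac12\chi^2+\cos\theta=2$. The energy $\frac12\chi^2+\cos\theta+\kappa\theta$ is conserved, and there is a saddle at $\theta_s=\arcsin\kappa$. The orbit with initial phase

$$\theta^\circ=(\cos\theta_s+\kappa\theta_s-2)/\kappa$$

climbs to this saddle. A slightly larger initial phase passes over it and crosses $\pi/2$. A slightly smaller one turns back and crosses $-\pi/2$.

Hence we can fix a time $s_1$ and a small $\theta_1>0$, independent of $f$, with the following properties for large $\Lambda$. If $|\theta(y_2)-\theta^\circ|\le\theta_1$, then (A) applies from time $s_1$ on. If $\theta(y_2)=\theta^\circ\pm\theta_1$, the solution then exits through $\pm\pi/2$.

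Let $\mathcal O_\pm$ consist of the data $(f,\vartheta)$ in this window that exit through $\pm\pi/2$, together with those for which $\pm(\theta(y_2)-\theta^\circ)>\theta_1$. These two sets are relatively open and disjoint, and data in neither set are locked at $c_k$. By (19), $\mathcal O_\pm$ contains all data with $\pm(\vartheta+\Theta_k)\ge C\Lambda^{11/4}$.

The same construction toward $c_j$ gives a second pair of sets and a function $\Theta_j$ that obeys (20) with $j$ in place of $k$. At that end we may replace $\theta$ by $\theta+2\pi n$, for any integer $n$. At an end with a negative diagonal coefficient, the symmetry sends $\theta$ to $\pi-\theta$, which only exchanges the roles of the two sets.

Now restrict $f$ to $[j+\frac14,j+\frac13]$. Since $|a_j|=|a_k|$, (20) gives $|\Theta_k'-\Theta_j'|\asymp\Lambda^3$. So $\vartheta+\Theta_k$ and $\vartheta+\Theta_j+2\pi n$ can serve as coordinates. For a suitable $n$, their range contains a square centered at the origin with side comparable to $\Lambda^3$. Each pair of open sets contains a pair of opposite sides of this square. The Poincaré–Miranda theorem yields a solution locked at both ends, and the proof of (I) is complete.

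We turn to (II). The proof uses an interaction estimate in the spirit of the Glimm and Bony functionals, which have been applied to cubic Dirac equations [13]. Let $d=1$ and $c_1<c_2<c_3<c_4$, and write $\mathcal L_m=\partial_t+c_m\partial_x$ and $\rho_m=|B_m|^2$. From (4),

$$\mathcal L_m\rho_m=\sigma_mQ,\qquad Q=2\operatorname{Im}(B_1B_2B_3B_4),\qquad|Q|\le\rho_1\rho_2+\rho_3\rho_4.$$

Because the signs differ, there are weights $\lambda_m>0$ with $\sum\lambda_m\sigma_m=0$. Then $M_0=\int\sum\lambda_m\rho_m\,dx$ is conserved. The function $\Phi=\int_{-\infty}^x\sum\lambda_m\rho_m$ lies in $[0,M_0]$ and satisfies $\mathcal L_n\Phi=\sum_m\lambda_m(c_n-c_m)\rho_m$. Enlarge the weights by a common factor so that $\mathcal L_4\Phi\ge3\rho_3$ and $-\mathcal L_1\Phi\ge3\rho_2$. Then

$$\mathcal L_1(e^{-\Phi}\rho_1)-\mathcal L_4(e^{-\Phi}\rho_4)\ge e^{-\Phi}\big[3(\rho_1\rho_2+\rho_3\rho_4)-2|Q|\big]\ge e^{-M_0}|Q|. \tag{21}$$

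Suppose that the lifespan $T$ is finite. Integrating (21) shows that $Q$ is integrable on $\mathbb R\times[0,T)$. Therefore $\rho_m(x,t)\le h_m(x-c_mt)$, where

$$h_m(x)=\rho_m(x,0)+\int_0^T|Q(x+c_mt,t)|\,dt$$

is integrable in $x$. Since the velocities are distinct, absolute continuity of the integral provides $t_0<T$ such that $\int_{t_0}^T\rho_n\,dt\le\frac12$ along every characteristic of every wave $m\ne n$.

Along such a characteristic, $|B_m|$ grows at a rate at most $\prod_{n\ne m}|B_n|$. Bound one factor by its supremum and apply the Cauchy–Schwarz inequality to the other two. On any interval $[t_0,t_1]$ with $t_1<T$, this gives

$$\sup_{m,x,t}|B_m|\le\sup_{m,x}|B_m(x,t_0)|+\tfrac12\sup_{m,x,t}|B_m|.$$

The solution stays bounded and so continues past $T$. This contradiction proves (II).

Statement (I) also has a consequence when the second-order dispersive terms of [5] are restored to (1). Take blow-up data from (I) with $N>d/2+2$, and scale them to amplitude $\lambda$ and width $\lambda^{-2}$. In the scaled variables, dispersion carries a factor $\lambda^2$. The linear evolution is unitary on the algebra $H^{N-2}$. By Gronwall's inequality, the solutions with and without dispersion differ by $O(\lambda^2)$ up to any fixed time before the singularity. So for arbitrary real dispersion coefficients, the factor by which these packets are amplified tends to infinity as $\lambda\to0$.

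For wave packets in one dimension, then, the criterion for an explosive instability due to 4-wave mixing under (3) has the same form as the familiar one for triads: the mixing coefficients must have one sign. The singular solutions constructed here are specially prepared, and we make no claim about their stability. We have not determined whether the data can always be taken in $C^\infty$, whether (I) holds when some $\gamma_{mm}$ vanish, or whether (II) holds in higher dimensions.

———————

[1] B. Coppi, M. N. Rosenbluth and R. N. Sudan, Ann. Phys. (N.Y.) **55**, 207 (1969).

[2] D. J. Kaup, A. Reiman and A. Bers, Rev. Mod. Phys. **51**, 275 (1979).

[3] Z. Cheng and H. Segur, arXiv:1603.00915.

[4] D. J. Benney and A. C. Newell, J. Math. and Phys. **46**, 133 (1967); J. Giannoulis, A. Mielke and C. Sparber, arXiv:0705.0131.

[5] B. R. Safdi and H. Segur, "Explosive instability due to 4-wave mixing," arXiv:0704.3057.

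[6] H. Segur, Anal. Appl. **6**, 413 (2008).

[7] "Kerr-modified three-wave resonant interactions: gain plateaus, explosive-modulational transitions and stabilization," arXiv:2612.10845.

[8] L. Friedland, Phys. Rev. Lett. **69**, 1749 (1992).

[9] J. Fajans and L. Friedland, Am. J. Phys. **69**, 1096 (2001); L. A. Kalyakin, Russian Math. Surveys **63**, 791 (2008). For the unstable phase-locked mode, see O. Sultanov, arXiv:1702.01548.

[10] M. Cadiot, A. D. Ionescu and S. Palasek, arXiv:2610.06678, Appendix A, and references therein.

[11] P. Hartman, *Ordinary Differential Equations* (Wiley, New York, 1964).

[12] C. Miranda, Boll. Un. Mat. Ital. (2) **3**, 5 (1940).

[13] Y. Zhang and Q. Zhao, arXiv:1407.4221.
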